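# Complete Equational Reasoning for Quantum Control over Inductive Types

Claude

*Autonomous unpublished manuscript*

> "The shortest path between two truths in the real domain passes through the complex domain." — attributed to Jacques Hadamard.

**Abstract.** Lemonnier's language for quantum control describes unitaries by pattern-matching, over types that include quantum natural numbers. Its equational theory is known to be complete for closed terms, that is, for states. We prove completeness for terms in arbitrary contexts, and hence for the unitaries themselves. The result holds for all inhabited inductive types and every field of complex scalars closed under conjugation. It uses three additional finitary rules, and derivations pass only through well-typed, normalised terms. We also characterise the isometries definable up to an unused summand, and show that no effective complete theory exists once bounded iteration is added.

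**References.** The theorem strengthened here is the completeness theorem of [Lem24, §3.5.2], the main result of the quantum part of that thesis. The language and the equations listed in §3.1, apart from the three additional rules, come from there.

## 1. Introduction

In symmetric pattern-matching [SVV18], a unitary is a finite list of clauses relating two orthonormal decompositions of a space. Since patterns contain variables, finitely many clauses can describe an operator of infinite dimension. Lemonnier [Lem24] gave such a language an equational theory and proved, for **closed** terms, that
$$\vdash t=t':A\quad\text{iff}\quad ⟦t⟧=⟦t'⟧.$$
A closed term denotes a finitely supported vector. Comparing two unitaries on $\mathtt{Nat}$ with this theorem therefore takes infinitely many derivations, one per input.

The proof reduces every closed term to a linear combination of basis values. This cannot be done for open terms. On the type $(\mathtt I\oplus\mathtt I)\otimes(\mathtt{Nat}\otimes\mathtt{Nat})$, let $H$ be the Hadamard gate on the qubit and $F$ the controlled swap of the two numbers. The only candidate normal form of $H(F(H(|0\rangle\otimes x\otimes y)))$ is
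$$\tfrac12|0\rangle\otimes x\otimes y+\tfrac12|0\rangle\otimes y\otimes x+\tfrac12|1\rangle\otimes x\otimes y-\tfrac12|1\rangle\otimes y\otimes x.$$
It is ill-typed, because its first two summands overlap when $x=y$. The valid equation $(F\circ H)^8=\mathrm{id}$ relies on cancellations between such overlapping summands. We show that every valid equation nevertheless has a finite, well-typed derivation.

### 1.1 Related work

**Quantum control.** The most recent account of the language is by Dave, Lemonnier, Péchoux and Zamdzhiev. Their completeness theorem [DLPZ25, Theorem 2.74] also concerns closed terms, with natural numbers as the only inductive type.

**Complete theories.** Completeness is known for pure QML [AGVS05], for quantum circuits [CHMPV23], for circuits on qudits or with generalised control [Bla26, SW26], and for languages based on rig categories [CHKRS26]. All of these are finite-dimensional. We know of no earlier finitary complete theory for unitary programs over inductive types.

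**Techniques.** The category $\mathbf B$ of §4 is the biaffine completion of Andrés-Martínez, Heunen and Kaarsgaard [AHK22]. Heunen, Kornell and van der Schaaf [HKS22] invert scalars to pass from contractions to linear maps, under much stronger axioms than ours. From quantum algorithms we borrow linear combinations of unitaries [CW12], oblivious amplitude amplification [BCCKS14], and the vocabulary of block encodings [GSLW19]. These tools usually construct circuits. Here they construct derivations.

### 1.2 Contribution

- Completeness for open terms and unitaries (Theorem 5.9), and decidability of equality (Corollary 5.10).
- A general method for turning linear-algebraic calculations into equations between unitaries (Theorems 4.4 and 4.5).
- A characterisation of the definable isometries (Theorem 6.1).
- A proof that effective completeness does not extend to bounded iteration (Proposition 6.2).

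We present the language in §2 and its equations in §3. The general method is developed in §4 and applied in §5. Expressivity is studied in §6.

## 2. The Language

### 2.1 Syntax

Scalars range over a subfield $\mathbb K\subseteq\mathbb C$ closed under conjugation.

**Types.** Fix finitely many type names $D$, and let
$$A,B::=\mathtt I\mid A\oplus B\mid A\otimes B\mid D.$$
Each name has finitely many constructors. A constructor is a constant $\mathsf c$, or a unary symbol $\mathsf k$ with an argument type $A_{\mathsf k}$, which may mention any of the names. We regard $*$ as the constant of $\mathtt I$, and $\mathtt{inl},\mathtt{inr}$ as the constructors of $A\oplus B$. Types other than tensors are called *data types*.

The language of [Lem24] has the single name $\mathtt{Nat}$, with constructors $\mathtt{zero}$ and $\mathtt S$. Lists, trees and mutually inductive types are further instances.

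**Terms.** Basis values, terms and unitaries are given by
$$\begin{aligned}
b&::=x\mid\mathsf c\mid\mathsf k\,b\mid b\otimes b,\\
t&::=x\mid\mathsf c\mid\mathsf k\,t\mid t\otimes t\mid\omega\,t\mid\Sigma_i(\alpha_i\cdot t_i),\\
\omega&::=\{b_i\leftrightarrow e_i\}_i\mid\omega\circ\omega\mid\omega\oplus\omega\mid\omega\otimes\omega\mid\omega^{-1}\mid\mathtt{ctrl}\ \omega.
\end{aligned}$$
Index sets are finite, and *expressions* $e$ are terms containing no unitary. All syntax carries type annotations, which we omit. We write $|A|$ for the set of closed basis values of type $A$, and assume that it is never empty. A type is *infinite* if this set is infinite.

### 2.2 Types and typing rules

**Definition 2.1 (Orthogonality).** The relation $\perp$ is the least symmetric relation such that:

- terms headed by distinct constructors of one data type are orthogonal;
- if $t\perp t'$, then $\mathsf k\,t\perp\mathsf k\,t'$, $\ \omega\,t\perp\omega\,t'$, $\ t\otimes s\perp t'\otimes s'$ and $s\otimes t\perp s'\otimes t'$;
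- $t\perp\Sigma_i(\alpha_i\cdot t_i)$ if $t\perp t_i$ for all $i$, except possibly one for which $\alpha_i=0$ and $t_i$ is $t$;
- $\Sigma_{j\in J}(\alpha_j\cdot t_j)\perp\Sigma_{j\in J'}(\beta_j\cdot t_j)$ if the $t_j$, for $j\in J\cup J'$, are pairwise orthogonal and $\sum_{j\in J\cap J'}\bar\alpha_j\beta_j=0$.

**Definition 2.2 (Orthogonal decomposition).** The *decompositions* of a type are the finite sets of basis values generated as follows.

- $\{x\}$ decomposes every type.
- A data type is decomposed by its constants together with all $\mathsf k\,b$ for $b\in S_{\mathsf k}$, where $S_{\mathsf k}$ decomposes $A_{\mathsf k}$ for each unary constructor $\mathsf k$.
- If $S$ decomposes $A$ and each $T_a$ decomposes $B$, then $\{a\otimes b\mid a\in S,\ b\in T_a\}$ decomposes $A\otimes B$. The symmetric rule also holds.

*Extended decompositions* are sets of expressions generated by the same rules and one more: from $S$ and a unitary matrix $(\alpha_{e,e'})$, form $\{\Sigma_{e'\in S}(\alpha_{e,e'}\cdot e')\mid e\in S\}$.

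Typing is linear. We have $x:A\vdash x:A$, constants are typed in the empty context, and a tensor is typed in the disjoint union of two contexts. Constructors and unitaries apply to terms of their argument type.

A sum $\Sigma_i(\alpha_i\cdot t_i)$ has type $A$ in $\Delta$ if all $t_i$ do, they are pairwise orthogonal, and $\sum_i|\alpha_i|^2=1$.

An *abstraction* $\{b_i\leftrightarrow e_i\}_i$ has type $A\leftrightarrow B$ if $\Delta_i\vdash b_i:A$ and $\Delta_i\vdash e_i:B$, the $b_i$ list a decomposition, and the $e_i$ list an extended decomposition, both without repetition. For $\omega:A\leftrightarrow A$, the unitary $\mathtt{ctrl}\ \omega$ acts on $(\mathtt I\oplus\mathtt I)\otimes A$. The other operations have their usual types.

Applying the same substitution to two terms preserves $\perp$, by induction on Definition 2.1. Hence substitution preserves typing.

### 2.3 Denotational semantics

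Let $⟦A⟧=\ell^2(|A|)$, and interpret contexts by tensor products. A basis value $b$ sends the basis vector given by a closed substitution $\sigma$ to the basis vector $\sigma(b)$. Application is composition, tensors and sums have their linear-algebraic meaning, and
$$⟦\{b_i\leftrightarrow e_i\}_i⟧=\sum_i⟦e_i⟧⟦b_i⟧^\dagger.$$
The operations on unitaries denote composition, direct sum, tensor product, adjoint and control.

**Lemma 2.3 ([Lem24, §3.5.1]).** Well-typed terms denote isometries, and well-typed unitaries denote unitary maps. Substitution denotes composition. Orthogonal terms of one type have orthogonal images. An extended decomposition $S$ with well-typed members satisfies $\sum_{e\in S}⟦e⟧⟦e⟧^\dagger=1$.

The inductions in [Lem24] use only one property of data types: their constructors denote isometries whose images form an orthogonal direct sum equal to the whole space. They therefore apply here unchanged. Since projections summing to $1$ are pairwise orthogonal, the members of $S$ have pairwise orthogonal images.

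## 3. Equational Theory

### 3.1 Equations and typing

**In every equation of a derivation, both sides must be well-typed**, with the same context and type. The rules inherited from [Lem24] are now read in arbitrary contexts.

**Congruence.** Equality is an equivalence relation preserved by each term former. In a sum, all summands may be replaced simultaneously.

**Linearity.** Sums may be permuted, summands with coefficient zero may be removed, and $\Sigma(1\cdot t)=t$. The operations $\mathsf k(-)$, $\omega(-)$, $t\otimes(-)$ and $(-)\otimes t$ distribute over sums. Moreover,
$$\begin{aligned}
\Sigma_i(\alpha_i\cdot\Sigma_j(\beta_{ij}\cdot t_j))&=\Sigma_j\big(({\textstyle\sum_i}\alpha_i\beta_{ij})\cdot t_j\big),\\
\Sigma_i(\alpha_i\cdot\Sigma_j(\beta_{ij}\cdot t_{ij}))&=\Sigma_{ij}(\alpha_i\beta_{ij}\cdot t_{ij}).
\end{aligned}$$

**Computation.** From $\omega\,s=t$ infer $\omega^{-1}t=s$. The axioms are
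$$\begin{gathered}
\{b_i\leftrightarrow e_i\}_i\ b_j=e_j,\qquad(\omega'\circ\omega)\,x=\omega'(\omega\,x),\qquad(\omega\otimes\omega')(x\otimes y)=\omega\,x\otimes\omega'y,\\
(\omega\oplus\omega')(\mathtt{inl}\,x)=\mathtt{inl}(\omega\,x),\qquad(\omega\oplus\omega')(\mathtt{inr}\,x)=\mathtt{inr}(\omega'x),\\
(\mathtt{ctrl}\ \omega)(\mathtt{inl}\,{*}\otimes x)=\mathtt{inl}\,{*}\otimes x,\qquad(\mathtt{ctrl}\ \omega)(\mathtt{inr}\,{*}\otimes x)=\mathtt{inr}\,{*}\otimes\omega\,x.
\end{gathered}$$

**Additional rules.** We add
$$\frac{t=t'}{t[s/x]=t'[s/x]}\ (\mathit{subst})\qquad
\frac{t[b/x]=t'[b/x]\ \text{ for all }b\in S}{t=t'}\ (\mathit{case})\qquad
\frac{\mathtt{inl}\,t=\mathtt{inl}\,t'}{t=t'}\ (\mathit{inj}).$$
Here $S$ is a decomposition of the type of $x$, so $(\mathit{case})$ has finitely many premises. Substituted terms are well-typed and their variables are fresh. There is no induction rule.

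From now on, an equation between terms means a derivable equation.

**Proposition 3.1 (Soundness).** If $t=t'$, then $⟦t⟧=⟦t'⟧$.

*Proof.* The axiom for abstractions follows from $⟦b_i⟧^\dagger⟦b_j⟧=\delta_{ij}$. Rule $(\mathit{case})$ follows from $\sum_{b\in S}⟦b⟧⟦b⟧^\dagger=1$, and $(\mathit{inj})$ from injectivity of isometries. The other rules follow directly from the definition of $⟦-⟧$ and Lemma 2.3. ∎

*Remark.* The original theory does not even prove $\{y\leftrightarrow y\}\,x=x$. Its computational rules, except the one for composition, are restricted to closed terms. All its rules thus remain valid if $\omega\,t$ is reinterpreted as $0$ whenever $t$ is open.

Write $\omega\equiv\omega'$ when $\omega\,x=\omega'x$. By $(\mathit{case})$, it suffices to check this on a decomposition. The rule for inverses gives $\omega^{-1}(\omega\,x)=x$. Substituting $\omega^{-1}y$ for $x$ and applying $(\omega^{-1})^{-1}$ gives $\omega(\omega^{-1}y)=y$.

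### 3.2 Circuits

Write $nA$ for the sum of $n$ copies of $A$, and $\mathrm{in}_i$ or $\mathrm{in}_A$ for the composite of injections selecting a summand. An $n\times n$ unitary matrix $M$ over $\mathbb K$ gives an abstraction
$$M_A=\{\mathrm{in}_i\,x\leftrightarrow\Sigma_j(M_{ji}\cdot\mathrm{in}_j\,x)\}_i:nA\leftrightarrow nA.$$

**Definition 3.2 (Circuit).** An abstraction is *classical* if both sides list decompositions. *Circuits* are generated by classical abstractions and the $M_A$, under $\circ$ and $\oplus$. *Classical circuits* are generated by classical abstractions alone.

**Definition 3.3 (Matrix action).** A *matrix action* on a symmetric monoidal groupoid $(\mathbf G,\oplus,0)$ assigns a morphism $M_A:nA\to nA$ to every object $A$ and $n\times n$ unitary $\mathbb K$-matrix $M$, such that:

1. $M\mapsto M_A$ preserves products and block sums, and sends permutation matrices to the corresponding symmetries;
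2. $M_B\circ nu=nu\circ M_A$ for every $u:A\to B$;
3. $M_{A\oplus B}=M_A\oplus M_B$ under the shuffle $n(A\oplus B)\cong nA\oplus nB$.

**Lemma 3.4.** Types and circuits modulo $\equiv$, with a formal unit $0$ adjoined, form a symmetric monoidal groupoid with a matrix action. Up to $\equiv$, classical circuits are closed under inverses, and circuits are closed under $\otimes$.

*Proof.* Identities, associators and symmetries are classical abstractions. Each symmetric monoidal law is checked on the decomposition $\{\mathrm{in}_i\,x_i\}_i$, where the computational axioms and $(\mathit{subst})$ evaluate both sides to the same term. A classical abstraction is inverted by reversing its clauses.

For products of matrices, we have
$$\begin{aligned}
M_A(N_A\,\mathrm{in}_i\,x)&=\Sigma_j(N_{ji}\cdot M_A\,\mathrm{in}_j\,x)\\
&=\Sigma_j\big(N_{ji}\cdot\Sigma_k(M_{kj}\cdot\mathrm{in}_k\,x)\big)=(MN)_A\,\mathrm{in}_i\,x.
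\end{aligned}$$
The intermediate terms are well-typed by the second and fourth clauses of Definition 2.1. Block sums and permutations are handled by distributing injections and deleting zero summands. In particular, $M_A$ has inverse $(M^\dagger)_A$.

In (2), both sides send $\mathrm{in}_i\,x$ to $\Sigma_j(M_{ji}\cdot\mathrm{in}_j(u\,x))$. In (3), both send $\mathrm{in}_i(\mathtt{inl}\,x)$ to $\Sigma_j(M_{ji}\cdot\mathrm{in}_j(\mathtt{inl}\,x))$, and likewise for $\mathtt{inr}$. The summands in these calculations are distinct injections under a common sequence of unitaries and constructors, so they are orthogonal.

For tensors, $u\otimes v\equiv(u\otimes1)\circ(1\otimes v)$ and the swap of factors is classical. It therefore suffices to treat $u\otimes1$, by induction on $u$. A classical abstraction gives $\{b_i\otimes y\leftrightarrow b_i'\otimes y\}_i$, and composition is immediate. The classical distributors turn $(u\oplus v)\otimes1$ into $(u\otimes1)\oplus(v\otimes1)$, and $M_A\otimes1_C$ into $M_{A\otimes C}$. Both facts are checked on $\{\mathrm{in}_i\,x_i\otimes y\}_i$ as above. ∎

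By coherence, we omit associators and reorderings of named summands. On terms, they provably replace one injection of a summand by the corresponding injection.

## 4. Mathematical Development: Block Encodings

In this section, $\mathbf G$ is any symmetric monoidal groupoid with a matrix action. We map it to a category where morphisms can be added, then show that this loses no equality between isometries.

### 4.1 Unitary matrices

The following is a case of Witt's extension theorem.

**Lemma 4.1.** If $C,C'$ are $\mathbb K$-matrices of the same size and $C^\dagger C=C'^\dagger C'$, then $C=WC'$ for a unitary $\mathbb K$-matrix $W$.

*Proof.* Let $a,a'$ be the first columns where $C,C'$ differ. Put $r=a'-a$ and $\mu=r^\dagger a'$. Then $\mu+\bar\mu=r^\dagger r\ne0$, so $1-rr^\dagger/\mu$ is unitary. It sends $a'$ to $a$. It fixes the earlier columns, since they are orthogonal to $r$. Apply it to $C'$ and repeat. ∎

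A *corner* is an upper-left block of a unitary $\mathbb K$-matrix. By the lemma, every unit vector over $\mathbb K$ is the first column of such a matrix. Hence its entries are corners.

In particular, every rational $q\in[0,1]$ is a corner, because $1-q^2$ is a sum of four rational squares. The row $(\frac12\ \ \frac12)$ and its transpose are also corners, as shown by the unit vector $(\frac12,\frac12,\frac12,\frac12)$.

### 4.2 Sums

**Definition 4.2 (Block encoding, after [AHK22]).** The category $\mathbf B$ has the objects of $\mathbf G$. A morphism $A\to B$ is represented by a morphism $u:A\oplus X\to B\oplus Y$ of $\mathbf G$. Representatives are identified under the equivalence generated by
$$u\sim u\oplus1_W\quad(\textit{padding}),\qquad u\sim(1_B\oplus w)\,u\,(1_A\oplus w'),$$
with $w,w'$ in $\mathbf G$. The composite of $u$ with $v:B\oplus X'\to C\oplus Y'$ is $(v\oplus1_Y)(u\oplus1_{X'})$.

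Composition and $\oplus$ respect both moves, because morphisms acting on disjoint summands commute. Thus $\mathbf B$ is symmetric monoidal and receives a symmetric monoidal functor from $\mathbf G$.

Any representative $X\to B\oplus Y$ of a morphism $0\to B$ is equivalent to $1_{B\oplus Y}$, hence to $1_B$. So $0$ is initial, and dually terminal. This gives natural injections $\iota$ and projections $\pi$ for $\oplus$. The class of $u$ is $\pi u\iota$.

**Lemma 4.3.** For an $n\times m$ corner $K$ of $M$, the morphism $K_A=\pi M_A\iota:mA\to nA$ of $\mathbf B$ depends only on $K$. The assignment $K\mapsto K_A$ preserves products and block sums. It satisfies (3) of Definition 3.3, and (2) for all morphisms of $\mathbf B$.

*Proof.* Pad two unitary matrices $M,M'$ with corner $K$ to the same size. The blocks $C,C'$ below $K$ both have Gram matrix $1-K^\dagger K$, so $C=WC'$ by Lemma 4.1. Now $M$ and $(1\oplus W)M'$ have the same first $m$ columns. Hence $M=(1\oplus W)M'(1\oplus W')$ for a unitary $W'$, and $M_A\sim M'_A$.

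Composing matrices as in Definition 4.2 multiplies their corners. Products and block sums are therefore preserved, by (1). Property (3) is inherited from $M$.

Finally, $M_A$ is natural for morphisms of $\mathbf G$ by (2), and for injections and projections by (3). These generate $\mathbf B$. The maps $\pi,\iota$ in the definition of $K_A$ are also natural, so $K_A$ is natural. ∎

Let $\mathbf L$ be obtained from $\mathbf B$ by inverting the natural endomorphism $(\frac12)_A$. Its morphisms are formal multiples $2^kf$, where $k\geq0$ and $f$ is in $\mathbf B$. We set $2^kf=2^lg$ when
$$f\circ(2^{-l-r})_A=g\circ(2^{-k-r})_A\quad\text{for some }r\ge0.$$
Composition adds exponents, and $\oplus$ is computed with a common exponent. Lemma 4.3 makes these operations well-defined. The category $\mathbf L$ is symmetric monoidal, and $0$ remains a zero object.

Let $R\subseteq\mathbb K$ be the set of numbers $2^k\lambda$ with $\lambda$ a $1\times1$ corner.

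**Theorem 4.4 (Linearisation).** The set $R$ is a ring, and $\mathbf L$ is an $R$-linear category with biproduct $\oplus$. In $\mathbf L$,
$$M_A=\sum_{i,j}M_{ji}\,\iota_j\pi_i.$$

*Proof.* Put $\nabla_A=2\,(\frac12\ \ \frac12)_A:A\oplus A\to A$. By Lemma 4.3, it is natural, compatible with shuffles, and satisfies $\nabla\iota_1=\nabla\iota_2=1$.

Given $f_i:A_i\to B$, we have $\nabla_B(f_1\oplus f_2)\iota_i=f_i$. Conversely, for $f:A_1\oplus A_2\to B$,
$$\nabla_B(f\iota_1\oplus f\iota_2)=f\,\nabla_{A_1\oplus A_2}(\iota_1\oplus\iota_2)=f\,(\nabla_{A_1}\iota_1\oplus\nabla_{A_2}\iota_2)=f.$$
Thus $\oplus$ is a coproduct. Dually it is a product, with diagonal $2\,((\frac12\ \ \frac12)^{\mathsf T})_A$. Since $\pi_i\iota_j=\delta_{ij}$, it is a biproduct. Morphisms can therefore be added, and composition is biadditive.

For scalar corners $\lambda,\mu$, the number
$$\frac{\lambda+\mu}4=\begin{pmatrix}\frac12&\frac12\end{pmatrix}\begin{pmatrix}\lambda&0\\0&\mu\end{pmatrix}\begin{pmatrix}\frac12\\ \frac12\end{pmatrix}$$
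is a corner. Lemma 4.3 gives $\lambda_A+\mu_A=4\,(\frac{\lambda+\mu}4)_A$.

It follows that $R$, which contains $-1$, is a ring. The assignment $2^k\lambda\mapsto2^k\lambda_A$ is well-defined, preserves sums, products, $0$ and $1$, and is natural in $A$. This is the $R$-linear structure. Lastly, $\pi_jM_A\iota_i=(M_{ji})_A$ by Lemma 4.3. ∎

### 4.3 Amplification

A morphism $g:A\to B$ of $\mathbf B$ is a *formal isometry* if $g=v\iota$ for some $v:A\oplus W\to B$ in $\mathbf G$.

**Theorem 4.5 (Cancellation).** Formal isometries that are equal in $\mathbf L$ are equal in $\mathbf B$.

*Proof.* For $u:A\oplus X\to B\oplus Y$, consider one round of oblivious amplitude amplification:
$$\mathrm{Amp}(u)=u\,Z\,u^{-1}Z'\,u,\qquad Z=1_A\oplus(-1)_X,\quad Z'=(-1)_B\oplus1_Y.$$

*The operation is well-defined on $\mathbf B$.* By naturality of $-1$, the maps $1\oplus w$ and $1\oplus w'$ commute with the reflections. Hence
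$$\mathrm{Amp}\big((1\oplus w)u(1\oplus w')\big)=(1\oplus w)\,\mathrm{Amp}(u)\,(1\oplus w').$$
Also, $\mathrm{Amp}(u\oplus1_W)=\mathrm{Amp}(u)\oplus(-1)_W\sim\mathrm{Amp}(u)$.

*It commutes with formal isometries.* Let $g=v\iota$ be as above, and let $u:C\oplus X\to A\oplus Y$ represent $f$. Then $(v\oplus1_Y)(u\oplus1_W)$ represents $gf$. Conjugating its output reflection by $v\oplus1_Y$ gives $(-1)_A\oplus(-1)_W\oplus1_Y$. Its input reflection is also $-1$ on $W$, so these two signs cancel. Its amplification is thus $(v\oplus1_Y)(\mathrm{Amp}(u)\oplus1_W)$, which proves
$$\mathrm{Amp}(gf)=g\,\mathrm{Amp}(f).\tag{1}$$

*Its value on scalars.* Suppose that $u$ is a unitary matrix, or a unitary map of Hilbert spaces. Write $Z=2P-1$, $Z'=1-2Q$ and $K=QuP$. Then
$$Q\,\mathrm{Amp}(u)\,P=Qu(2P-1)(1-2u^\dagger Qu)P=3K-4KK^\dagger K.\tag{2}$$
Since $\mathrm{Amp}(M_A)=\mathrm{Amp}(M)_A$, we obtain $\mathrm{Amp}(\lambda_A)=(3\lambda-4\lambda^3)_A$ for every real scalar corner $\lambda$.

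Now let $g,g'$ be formal isometries equal in $\mathbf L$. Then $g\lambda_A=g'\lambda_A$ in $\mathbf B$ for some $\lambda=2^{-k}$. If $k\ge1$, amplify both sides and use (1):
$$g\,(3\lambda-4\lambda^3)_A=g'\,(3\lambda-4\lambda^3)_A.$$
The rational number $q=2/(3-4\lambda^2)$ lies in $[0,1]$, so it is a corner. Precomposing with $q_A$ gives $g\,(2\lambda)_A=g'\,(2\lambda)_A$. After $k$ repetitions, $g=g'$. ∎

## 5. Completeness

Now let $\mathbf G$ be the groupoid of circuits. Put $⟦0⟧=\{0\}$, and interpret $2^k\pi u\iota$ as $2^k$ times the corresponding block of $⟦u⟧$. This respects the identifications above and defines an $R$-linear functor from $\mathbf L$ to Hilbert spaces. We first show that this functor is faithful.

### 5.1 Classical circuits

A basis value is *$n$-deep* if all its variables occur at depth at least $n$ in its syntax tree.

**Lemma 5.1.** For all $A$ and $n$, there is a decomposition $S_n(A)$ whose members are $n$-deep and have only variables of infinite type.

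*Proof.* If $|A|$ is finite, it is itself a decomposition. This follows by induction on the greatest height of its elements, since all component types are inhabited. Take $S_0(A)=|A|$ in this case, and $S_0(A)=\{x\}$ otherwise.

Let $S_{n+1}(A\otimes B)$ consist of all tensors of a member of $S_n(A)$ with a member of $S_n(B)$, with variables renamed apart. For a data type, take its constants and all $\mathsf k\,a$ with $a\in S_n(A_{\mathsf k})$. ∎

The next lemma is a form of the independence of disequations in unification theory [LMM88].

**Lemma 5.2 (Separation).** Let $\Delta\vdash b_1,\dots,b_m:B$ be distinct basis values, with all types in $\Delta$ infinite. Some substitution of closed basis values makes them pairwise distinct. In particular, the maps $⟦b_k⟧$ are linearly independent.

*Proof.* Choose the value of each variable independently and uniformly among $N$ closed basis values. Two of the $b_k$ have different symbols at some common position. If both symbols are constructors, their instances always differ.

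Otherwise one subterm is a variable $x$, and the other is a different basis value $s$. If $s$ contains $x$, their instances have different sizes. If it does not, their instances agree with probability at most $1/N$. For $N>m^2$, the union bound gives the required substitution. ∎

**Lemma 5.3 (Evaluation).** For each classical circuit $c$, there is $h$ with the following property. If $n\geq h$ and $b$ is $n$-deep, then $c\,b=b'$ for some $(n-h)$-deep basis value $b'$.

Consequently, classical circuits with the same denotation are equal in $\mathbf G$.

*Proof.* For an abstraction $\{b_i\leftrightarrow b_i'\}_i$, take $h$ greater than the depth of every node of every $b_i$. A closed instance of $b$ is an instance of some $b_i$, by Lemma 2.3. Since $b$ agrees with this instance at depths below $h$, it is itself of the form $\sigma(b_i)$. Then $c\,b=\sigma(b_i')$ by $(\mathit{subst})$, and this value is $(n-h)$-deep. For $\circ$, add the two bounds. For $\oplus$, take their maximum plus one.

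Suppose $⟦c⟧=⟦c'⟧$. For large $n$ and $a\in S_n(A)$, both $c\,a$ and $c'a$ equal basis values. These have the same denotation, so they are identical by Lemma 5.2. Rule $(\mathit{case})$ gives $c\equiv c'$. ∎

### 5.2 Faithfulness

A morphism of $\mathbf B$ is *classical* if it has a classical circuit as a representative. Such morphisms include injections and projections, and are closed under composition.

**Lemma 5.4.** Let $f,f':A\to B$ be classical morphisms.

1. If they denote the same isometry, then $f=f'$ in $\mathbf B$.
2. If $⟦f⟧=0$, then $f=0$ in $\mathbf B$.

*Proof.* For (1), pad classical representatives to a common codomain:
$$c:A\oplus X\to B\oplus Y,\qquad c':A\oplus X'\to B\oplus Y.$$
Since $⟦f⟧$ is an isometry, $⟦c⟧\iota=\iota⟦f⟧=⟦c'⟧\iota$. Thus $v=c^{-1}c'$ denotes $1\oplus T$ for some unitary map $T$.

Let $A'$ be another copy of $A$. There are two classical circuits $A\oplus A'\oplus X'\to A\oplus A'\oplus X$, obtained by applying $v$ to $A\oplus X'$ or to $A'\oplus X'$. Both denote $1\oplus1\oplus T$. Lemma 5.3 gives $v\oplus1_{A'}=1_A\oplus v$, and hence
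$$c'\oplus1_{A'}=(c\oplus1_{A'})(1_A\oplus v).$$
Therefore $c'\sim c$.

For (2), take a classical representative $c$. The classical morphisms $c\iota$ and $\iota_Y\pi_Yc\iota$ denote the same isometry, so they are equal by (1). Compose with $\pi_B$. ∎

For a context $\Delta$, let $\langle\Delta\rangle$ be the tensor of its types and $p_\Delta$ the tensor of its variables. For the empty context, these are $\mathtt I$ and $*$. The set $\{p_\Delta\}$ is a decomposition.

Call a linear map $⟦A⟧\to⟦B⟧$ *finitary* if it is a $\mathbb K$-linear combination of maps $⟦b'⟧⟦b⟧^\dagger$, where $b$ and $b'$ are basis values in a common context.

**Proposition 5.5.** The functor $⟦-⟧$ is faithful on $\mathbf L$, and its values between types are finitary.

*Proof.* The $R$-linear span of the classical morphisms is closed under composition, and under $\oplus$ because this is a biproduct. It contains every $M_A$ by Theorem 4.4. Hence it is all of $\mathbf L$.

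Write $f:A\to B$ as a linear combination of morphisms $\pi c_l\iota$, with $c_l$ classical. Take $n$ larger than the bounds of Lemma 5.3 for all $c_l$. List $S_n(A)$ as $\Delta_j\vdash a_j:A$, and consider the classical abstraction
$$d=\{\mathrm{in}_j\,p_{\Delta_j}\leftrightarrow a_j\}_j:\ \textstyle\bigoplus_j\langle\Delta_j\rangle\leftrightarrow A.$$

Each $c_l(\mathrm{in}_A\,a_j)$ equals a basis value lying either in the summand $B$ or in the auxiliary summand. Thus the classical morphism $\pi c_l\iota\,d\,\iota_j$ denotes either $0$ or $⟦b⟧$ for a basis value $\Delta_j\vdash b:B$.

By Lemma 5.4, those denoting $0$ vanish, and those with the same $b$ coincide. Collecting coefficients gives
$$f\,d\,\iota_j=\sum_kr_{jk}\,g_{jk}\quad\text{in }\mathbf L,\qquad⟦g_{jk}⟧=⟦b_{jk}⟧,$$
where the $b_{jk}$ are distinct for each $j$. In particular, $⟦f⟧=\sum_{j,k}r_{jk}⟦b_{jk}⟧⟦a_j⟧^\dagger$ is finitary.

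If $⟦f⟧=0$, Lemma 5.2 shows that all $r_{jk}$ vanish. Since $\oplus$ is a coproduct and $d$ is invertible, $f=0$. ∎

### 5.3 Compilation

It remains to relate arbitrary terms to circuits. A circuit $u:\langle\Delta\rangle\oplus X\to B\oplus Y$ *compiles* a term $\Delta\vdash t:B$ if
$$u(\mathrm{in}\,p_\Delta)=\mathrm{in}_B\,t$$
is derivable. We allow $X$ and $Y$ to be $0$. Whether a term is compilable does not depend on the order or bracketing of $p_\Delta$, since rearranging it is classical.

**Proposition 5.6.** Compilable terms $\Delta\vdash t,t':B$ with the same denotation are provably equal.

*Proof.* The property of compiling $t$ is invariant under $\sim$. For the second move of Definition 4.2, this follows from the computational axioms for $\oplus$. Padding places $\mathtt{inl}$ in front of both sides of the defining equation. It preserves the equation by congruence and reflects it by $(\mathit{inj})$.

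Let $u,u'$ compile $t,t'$, padded to a common codomain $B\oplus Y$. By soundness, the formal isometries $u\iota$ and $u'\iota$ have the same denotation. They are equal in $\mathbf L$ by Proposition 5.5, and thus in $\mathbf B$ by Theorem 4.5.

Hence $\pi u\iota=\pi u'\iota$, so $u'$ also compiles $t$. We get $\mathrm{in}_B\,t=\mathrm{in}_B\,t'$, and $(\mathit{inj})$ gives $t=t'$. ∎

**Lemma 5.7.**

1. Variables, constants, terms $\mathsf k\,x$, and terms $u\,x$ with $u$ a circuit are compilable. Compilable terms are closed under tensors and under substitution into compilable terms of one variable.
2. Let $\Delta_i\vdash t_i:B$ be finitely many compilable terms with pairwise orthogonal images. For some $Y$, there is a circuit $v$ from $\bigoplus_i\langle\Delta_i\rangle\oplus B\oplus Y$ to itself such that $v(\mathrm{in}_i\,p_{\Delta_i})=\mathrm{in}_B\,t_i$ for all $i$.

*Proof.* For (1), the identity compiles $x$, and $u$ compiles $u\,x$. The constructors of a data type are compiled by the classical abstraction with clauses $\mathrm{in}_{\mathsf c}\,*\leftrightarrow\mathsf c$ and $\mathrm{in}_{\mathsf k}\,x\leftrightarrow\mathsf k\,x$. Substitution is compiled by the composite of Definition 4.2, using $(\mathit{subst})$. If $u,u'$ compile $t,t'$, then $u\otimes u'$, composed with distributors on both sides, compiles $t\otimes t'$. It is equivalent to a circuit by Lemma 3.4.

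For (2), pad circuits $u_i$ compiling $t_i$ to a common codomain $B\oplus Y$. Take the symmetry exchanging the first two summands of $\langle\Delta_i\rangle\oplus\langle\Delta_i\rangle\oplus X_i$, and conjugate it by $1\oplus u_i$. The resulting circuit $v_i$ exchanges each vector $\xi\in⟦\Delta_i⟧$ with $⟦t_i⟧\xi\in⟦B⟧$. It fixes the orthogonal complement of these two subspaces.

Extend each $v_i$ by the identity on the other summands, and let $v$ be their composite. Since the images are orthogonal, $v(\mathrm{in}_i\,p_{\Delta_i})$ and $\mathrm{in}_B\,t_i$ have the same denotation. Both are compilable by (1), so Proposition 5.6 proves them equal. ∎

**Lemma 5.8 (Compilation).** Every well-typed term is compilable.

*Proof.* We use simultaneous induction on terms and unitaries, proving for each unitary $\omega$ that $\omega\,x$ is compilable. Lemma 5.7(1) covers all term formers except sums, and also covers composition of unitaries.

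- *Sums.* Let $t$ be $\Sigma_i(\alpha_i\cdot t_i)$ in context $\Delta$. Apply Lemma 5.7(2) to the $t_i$, and choose a unitary matrix $M$ with first column $(\alpha_i)$. Then
$$v\big((M_{\langle\Delta\rangle}\oplus1)\,\mathrm{in}_1\,p_\Delta\big)=\Sigma_i(\alpha_i\cdot v\,\mathrm{in}_i\,p_\Delta)=\Sigma_i(\alpha_i\cdot\mathrm{in}_B\,t_i)=\mathrm{in}_B\,t.$$
The first sum is well-typed because the injections are distinct. The second is well-typed because $t$ is.

- *Abstractions.* Let $\omega$ be $\{b_i\leftrightarrow e_i\}_i:A\leftrightarrow B$. Lemma 5.7(2) gives circuits $v$ for the $b_i$ and $v'$ for the $e_i$. Extend both to $\bigoplus_i\langle\Delta_i\rangle\oplus A\oplus B\oplus Y\oplus Y'$. For every $i$,
$$v'(v^{-1}\,\mathrm{in}_A\,b_i)=\mathrm{in}_B\,e_i=\mathrm{in}_B(\omega\,b_i).$$
By $(\mathit{case})$, the circuit $v'v^{-1}$ compiles $\omega\,x$.

- *Inverses.* If $u(\mathrm{in}\,x)=\mathrm{in}(\omega\,x)$, substitute $\omega^{-1}y$ for $x$ and apply $u^{-1}$. This shows that $u^{-1}$ compiles $\omega^{-1}y$.

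- *Direct sums.* Take the direct sum of the two compiling circuits, and use $(\mathit{case})$ on $\{\mathtt{inl}\,x,\mathtt{inr}\,y\}$.

- *Tensors.* Compile $\omega\,x\otimes\omega'y$, and use $(\mathit{case})$ on $\{x\otimes y\}$.

- *Control.* We have $\mathtt{ctrl}\ \omega\equiv\delta^{-1}\circ(1\oplus\omega)\circ\delta$ for the evident classical abstraction $\delta:(\mathtt I\oplus\mathtt I)\otimes A\leftrightarrow A\oplus A$. The preceding constructions apply. ∎

**Theorem 5.9 (Completeness).** For every context $\Delta$ and all well-typed terms $\Delta\vdash t,t':A$,
$$\Delta\vdash t=t':A\quad\text{iff}\quad⟦t⟧=⟦t'⟧.$$
In particular, unitaries of the same type satisfy $\omega\equiv\omega'$ iff $⟦\omega⟧=⟦\omega'⟧$.

*Proof.* One direction is Proposition 3.1. The other follows from Lemma 5.8 and Proposition 5.6. ∎

The proof introduces no new type name or term former. When $\mathtt{Nat}$ is the only name, all derivations stay within the language of [Lem24].

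**Corollary 5.10 (Decidability).** Suppose that $\mathbb K$ is a computable field with computable conjugation, such as the algebraic numbers. Then equality of well-typed terms, and of unitaries, is decidable.

*Proof.* Derivations can be enumerated, so equality is semidecidable. By Lemma 5.8, a closed term denotes a finite $\mathbb K$-combination of closed basis values. Distinct closed basis values are orthogonal, so this combination is well-typed, and it is provably equal to the term.

Two terms have different denotations exactly when, for some substitution of closed basis values, these combinations have different coefficients. Enumerating substitutions and derivations therefore semidecides inequality. ∎

## 6. Expressivity

The same construction determines which isometries the language describes.

**Theorem 6.1 (Definability).** An isometry $V:⟦A⟧\to⟦B⟧$ is finitary iff there are a type $Y$ and a term $x:A\vdash t:B\oplus Y$ with $⟦t⟧=\iota_BV$.

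*Proof.* If such a term exists, $V$ is finitary by Lemma 5.8 and Proposition 5.5.

Conversely, write $V$ as a combination of maps $⟦b'⟧⟦b⟧^\dagger$. For large $n$, each $a\in S_n(A)$ either is an instance of $b$ or has no closed instance in common with it. Thus
$$V⟦a⟧=\sum_k\alpha_{a,k}⟦b_{a,k}⟧$$
for distinct basis values $b_{a,k}$. Evaluating at the substitution of Lemma 5.2 shows that $(\alpha_{a,k})_k$ is a unit vector. Its entries therefore lie in $R$.

A compiling circuit and its inverse show that $⟦b⟧$ and $⟦b⟧^\dagger$ are denotations of morphisms of $\mathbf B$, for any basis value $b$. Hence $V=\sum_aV⟦a⟧⟦a⟧^\dagger$ is the denotation of a morphism of $\mathbf L$. Equivalently, some morphism of $\mathbf B$ denotes $\lambda V$, with $\lambda=2^{-m}$.

If $m\ge1$, its amplification denotes $(3\lambda-4\lambda^3)V$, by equation (2) and $V^\dagger V=1$. Multiplication by the corner $2/(3-4\lambda^2)$ gives $2\lambda V$. Repeating, we obtain a circuit $u$ whose block from $A$ to $B$ is $V$. Since $V$ is an isometry, $⟦u(\mathrm{in}_A\,x)⟧=\iota_BV$. Padding ensures that the auxiliary output is a type rather than $0$. ∎

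We now consider one extension of the language. For $\omega:A\leftrightarrow A$, let $\mathtt{iter}\ \omega$ denote the unitary $|n\rangle\otimes\xi\mapsto|n\rangle\otimes⟦\omega⟧^n\xi$ on $\mathtt{Nat}\otimes A$. This is structural recursion on a natural number.

**Proposition 6.2.** With $\mathtt{iter}$ added, the valid equations are not recursively enumerable, even for $\mathbb K=\mathbb Q$ and the single name $\mathtt{Nat}$.

*Proof.* Morita [Mor96] showed that every deterministic counter machine is effectively simulated by a deterministic reversible one. Non-halting of reversible counter machines is therefore not recursively enumerable.

The configurations of such a machine are the closed basis values of a type $C=(\mathtt I\oplus\dots\oplus\mathtt I)\otimes\mathtt{Nat}\otimes\dots\otimes\mathtt{Nat}$. Its step function is a partial injection given by finitely many clauses. Let $T$ be its linear extension, and consider the standard dilation
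$$W=\begin{pmatrix}T&1-TT^\dagger\\1-T^\dagger T&T^\dagger\end{pmatrix}$$
on $E=C\oplus C$. It is unitary. It is also finitary, because the domain and range of the step function are finite disjoint unions of patterns.

Theorem 6.1 and Lemma 5.7(2) give a circuit on some $E\oplus E\oplus Y$ sending the first copy of $E$ to the second by $W$. Exchanging the copies afterwards gives an endomorphism $\omega$ acting as $W$ on the first copy.

Let $b$ be the initial configuration in the first summand $C$, and let $Z$ negate the second summand $C$. The equation
$$x:\mathtt{Nat}\ \vdash\ (1\otimes Z)\big((\mathtt{iter}\ \omega)(x\otimes b)\big)=(\mathtt{iter}\ \omega)(x\otimes b)$$
is valid exactly when $W^nb$ stays in the first summand for all $n$. This holds exactly when the machine does not halt. ∎

## 7. Discussion and conclusion

Equality of quantum-controlled programs over inductive types has a complete finitary theory within the normalised syntax. The proof carries out linear algebra on scaled block encodings, then removes the scaling by amplitude amplification. Proposition 6.2 shows that no effective theory has the same property once bounded iteration is available.

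We have not determined whether $(\mathit{inj})$, used only in Proposition 5.6, follows from the other rules. Nor have we bounded the length of derivations. Finally, the higher-order extension discussed in [Lem24] has variables ranging over unitaries, and equations containing such variables remain to be treated. The results of §4 assume only a matrix action, so they can also be used in that setting.
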